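\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stabilization of spectral sequences on l.c.s. manifolds]{Stabilization of spectral sequences on locally conformal symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Van\v zura compared the primitive and the Lichnerowicz-Novikov cohomology of a locally conformal symplectic manifold by means of a spectral sequence. We give a necessary and sufficient condition for this sequence to stabilize at a given term. The proof is a short computation which rests only on the pointwise Lefschetz isomorphism. Their stabilization theorems for a form with an exact power follow at once, in full generality. Their remaining stabilization statements, for compact symplectic and for K\"ahler manifolds, are false as stated. We give counterexamples and prove corrected versions. We also include short proofs of their exact sequence, their invariance theorem and their theorem on a solvmanifold.
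\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\om$ be a non-degenerate 2-form and $\theta$ a closed 1-form on a manifold $M^{2n}$. One says that $(M^{2n},\om,\theta)$ is locally conformal symplectic (l.c.s.) when $d\om+\theta\wedge\om=0$. For each integer $l$, the powers of $\om$ then filter the complex of forms with differential $d_l=d+l\theta\wedge$. The resulting spectral sequence $E^{p,q}_{l,r}$ leads from the primitive cohomology of $M^{2n}$ to its Lichnerowicz-Novikov cohomology.

For symplectic manifolds this spectral sequence is due to Di Pietro and Vinogradov \cite{PV2006}. L\^e and Van\v zura \cite{LV} extended it to l.c.s. manifolds. Their central result consists of three statements on its stabilization (we use the numbering of the arXiv version throughout).
\begin{itemize}
\item[(A)] If $\om$ is $d_1$-exact, the sequence stabilizes at $E_2$, and $E_2$ consists of the Lichnerowicz-Novikov groups placed on the edges $p=0$ and $q=n$ \cite[Theorem 5.2]{LV}.
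\item[(B)] If $\om^T$ is $d_T$-exact, $T\ge 2$, it stabilizes at $E_{T+1}$ \cite[Theorem 5.8]{LV}.
\item[(C)] If $M^{2n}$ is compact and connected and $\theta$ is exact, it stabilizes at $E_2$ \cite[Theorem 5.13]{LV}.
\end{itemize}
The symplectic cases were announced in \cite[Theorems 2, 3, 4]{PV2006}. In \cite{LV} they are treated by three separate arguments of several pages each, which use auxiliary exact sequences, derived exact couples and an induction over the terms. The last two draw on the thesis \cite{Pietro2006}, which we have not seen. Later, Eastwood \cite{Eastwood} and Tsai, Tseng and Yau \cite{TTY} expressed primitive cohomology through kernels and cokernels of Lefschetz maps, and Tanaka and Tseng \cite{TT} identified it with the cohomology of a mapping cone. These results concern the first term. We know of no later treatment of the higher differentials.

We replace the three arguments by a single criterion, Theorem \ref{crit}. To prove it we write the differential of a representative as $\om^s\wedge\beta$ and cancel powers of $\om$ in three equations. No exact sequence is needed, and no intermediate term has to be computed. Statements (A) and (B) follow immediately. \emph{Statement (C) cannot be proved, because it is false in every dimension $2n\ge 8$.} The criterion shows that it holds for $2n\le 6$, and tells exactly when it holds in higher dimensions.

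The note is arranged as follows. Section 2 fixes the notation and recalls the linear algebra. Section 3 defines the spectral sequence and proves the exact sequence and the invariance theorem for its first term (Theorems \ref{les}, \ref{inv}). Section 4, which takes from section 3 only the definitions, contains the criterion and the proof of (A) and (B) (Theorems \ref{crit}, \ref{stab}). In section 5 we correct (C) and the statement of \cite{LV} on K\"ahler manifolds (Theorems \ref{compact}, \ref{kaehler}). Section 6 gives the counterexamples to (C) (Proposition \ref{counter}) and treats the solvmanifold of \cite{LV} (Theorem \ref{torus}).

\section{Basic operators and primitive cohomologies}

This section collects the facts about differential forms that we use. Manifolds are second countable and have no boundary, and $n\ge1$. We write $\Om^j=\Om^j(M^{2n})$, with $\Om^j=0$ for $j<0$.

Put $L\alpha:=\om\wedge\alpha$ and $H^j_l:=H^j(\Om^*,d_l)$. The Leibniz rule
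$$d_{k+l}(\alpha\wedge\beta)=d_k\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge d_l\beta$$
and the equation $d_1\om=0$ give
\begin{equation}\label{comm}
d_lL^p=L^pd_{l-p}.
\end{equation}
So $L$ induces a map $H^j_l\to H^{j+2}_{l+1}$, again denoted by $L$. By the Leibniz rule, an exact form times a closed form is exact. Hence the action of $L^T$ on cohomology depends only on the class $[\om^T]\in H^{2T}_T$, and it is zero if this class is zero.

We filter $(\Om^*,d_l)$ by the subcomplexes $F^p:=L^p\Om^*$. Thus $F^p\Om^i=L^p\Om^{i-2p}$ and $F^{n+1}=0$. For $p<0$ we put $F^p=\Om^*$.

The Lefschetz isomorphism of symplectic linear algebra \cite[Chapter I]{Weil1958} says that $L^{n-j}:\Om^j\to\Om^{2n-j}$ is bijective for $0\le j\le n$. We use it in the following form:
\begin{align}
&L^p \text{ is injective on } \Om^j, &&\text{if } j+p\le n,\label{inj}\\
&F^p\Om^i=\Om^i, &&\text{if } i\ge n+p.\label{sur}
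\end{align}

For $j\le n$ the \emph{primitive} $j$-forms are the elements of $\Pp^j:=\Om^j\cap\ker L^{n-j+1}$. Since $L^{n-j+1}$ maps $L\Om^{j-2}$ bijectively onto $\Om^{2n-j+2}$, we have $\Om^j=\Pp^j\oplus L\Om^{j-2}$. Hence $\Pp^*\cong\Om^*/F^1$ inherits from $d_l$ a differential $d_l^+$. The groups $H^j(\Pp^*,d^+_l)$, $j\le n-1$, are the \emph{plus-primitive cohomology groups} of \cite{TY}, \cite{LV}.

\section{The spectral sequences and their first term}

Here we recall the spectral sequence of $(F^*,d_l)$, relate its first term to the groups $H^*_*$ (Theorem \ref{les}) and deduce its invariance (Theorem \ref{inv}).

As for any filtered complex \cite[\S 2.2]{McCleary2001}, we set
\begin{equation}\label{def}
\begin{gathered}
Z^{p,q}_r:=\{\alpha\in F^p\Om^{p+q}:\ d_l\alpha\in F^{p+r}\},\\
E^{p,q}_{l,r}:=Z^{p,q}_r\big/\big(Z^{p+1,q-1}_{r-1}+d_lZ^{p-r+1,q+r-2}_{r-1}\big).
\end{gathered}
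\end{equation}
The differential $d_{l,r}:E^{p,q}_{l,r}\to E^{p+r,q-r+1}_{l,r}$ sends $[\alpha]$ to $[d_l\alpha]$. The sequence \emph{stabilizes at $E_{l,t}$} if $d_{l,r}=0$ for all $r\ge t$. In that case
\begin{equation}\label{limit}
E^{p,q}_{l,t}\cong F^pH^{p+q}_l/F^{p+1}H^{p+q}_l,
\end{equation}
where $F^pH^*_l$ consists of the classes having a representative in $F^p$. By (\ref{sur}) and for reasons of degree, all terms vanish outside the triangle $0\le p\le q\le n$.

For $q\le n$ the map
\begin{equation}\label{bij}
L^p:\Om^{q-p}\to F^p\Om^{p+q}
\end{equation}
is bijective by (\ref{inj}). It carries $d_l$ to $d_{l+p}$ and $F^1$ onto $F^{p+1}$. Therefore
\begin{equation}\label{e1}
E^{p,q}_{l+p,1}\cong H^{q-p}(\Pp^*,d_l^+)\ \ (q<n),\qquad
E^{p,n}_{l+p,1}\cong\frac{\Om^{n-p}}{L\Om^{n-p-2}+d_l\Om^{n-p-1}}.
\end{equation}
For $0\le k\le n$ we denote by
$$C^k_l:=\{\alpha\in\Om^k:\ L^{n-k}d_l\alpha=0\}/d_l\Om^{k-1}$$
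the space of $k$-forms with primitive differential, modulo exact forms. It contains $H^k_l$.

\begin{theorem}\label{les} (cf. \cite[Theorem 1]{PV2006}, \cite[Theorem 4.3, Proposition 4.5]{LV}) For $0\le p\le n-1$ there is a long exact sequence
$$\cdots\to H^{q-p}_l\xrightarrow{L^p}E^{p,q}_{l+p,1}\to H^{q-p-1}_{l-1}\xrightarrow{L}H^{q-p+1}_l\xrightarrow{L^p}E^{p,q+1}_{l+p,1}\to\cdots$$
which ends with
$$E^{p,n-1}_{l+p,1}\to H^{n-p-2}_{l-1}\xrightarrow{L}C^{n-p}_l\xrightarrow{L^p}E^{p,n}_{l+p,1}\to C^{n-p-1}_{l-1}\xrightarrow{L^{p+1}}H^{n+p+1}_{l+p}\to0.$$
The five terms displayed in the first line are exact for every $q\le n-1$.
\end{theorem}

\begin{proof}
By (\ref{bij}) and (\ref{sur}),
$$H^{p+q}(F^p,d_{l+p})\cong\begin{cases}H^{q-p}_l&\text{if } q<n,\\ C^{n-p}_l&\text{if } q=n,\\ H^{p+q}_{l+p}&\text{if } q>n.\end{cases}$$
Insert this, and the same formula for $(p+1,l-1)$, into the cohomology sequence of $0\to F^{p+1}\to F^p\to F^p/F^{p+1}\to0$. The result is the stated sequence. The last assertion for $q=n-1$ follows from $LH^{n-p-2}_{l-1}\subset H^{n-p}_l\subset C^{n-p}_l$.
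\end{proof}

In particular, for $0\le k\le n-1$,
\begin{equation}\label{split}
H^k(\Pp^*,d^+_l)\cong\coker\big(L:H^{k-2}_{l-1}\to H^k_l\big)\oplus\ker\big(L:H^{k-1}_{l-1}\to H^{k+1}_l\big).
\end{equation}

\begin{theorem}\label{inv} (cf. \cite[Theorem 4.6]{LV})
1. The l.c.s. structures $(\om,\theta)$ and $(\pm e^f\om,\theta-df)$ have isomorphic spectral sequences.

2. If $\om'=\om+d_1\rho$ is non-degenerate, the $E_1$-terms of $(\om,\theta)$ and $(\om',\theta)$ are isomorphic as bigraded vector spaces.
\end{theorem}

\begin{proof}
1. Multiplication by $e^{lf}$ is an isomorphism of the filtered complexes.

2. For $q<n$ we apply (\ref{e1}) and (\ref{split}), since $\om$ and $\om'$ induce the same map $L$ on cohomology. For $q=n$ it is enough to show that
$$V:=\Om^k/(L\Om^{k-2}+d_l\Om^{k-1}),\qquad 0\le k\le n,$$
always has the dimension of the continuum. The dimension is not larger, because $\Om^k$ has the cardinality of the continuum. For $k=0$ we have $V=C^\infty(M^{2n})$.

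Let $k\ge1$. On a small ball write $\theta=dh$, and choose Darboux coordinates $z\in\C^n$ for the symplectic form $e^h\om$. The tori
$$T_s=\{|z_1|=\dots=|z_k|=s,\ z_{k+1}=\dots=z_n=0\},\qquad 0<s<\varepsilon,$$
are isotropic, and $e^{lh}d_l\beta=d(e^{lh}\beta)$. So the function $s\mapsto\int_{T_s}e^{lh}\alpha$ depends only on $[\alpha]\in V$. Every $g\in C_c^\infty(0,\varepsilon)$ arises in this way. Indeed, take
$$\alpha=(2\pi)^{-k}e^{-lh}\chi\, g(|z_1|)\,d\arg z_1\wedge\dots\wedge d\arg z_k,$$
where $\chi$ has compact support in $\{z_1\cdots z_k\ne0\}$ and equals 1 on $T_s$ for $s\in\operatorname{supp}g$. Since $C_c^\infty(0,\varepsilon)$ has the dimension of the continuum, so does $V$.
\end{proof}

\begin{remark}
For $q<n$ the proof of Theorem \ref{les} is essentially that of \cite{LV}, and (\ref{split}) is also found in \cite{Eastwood}, \cite{TTY}. The saving is at the end of the sequence, which is constructed and checked term by term in \cite{LV}. As in \cite{LV}, the isomorphism in Theorem \ref{inv}.2 is not canonical.
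\end{remark}

\section{A criterion for stabilization}

In this section we decide when the differentials leaving a given position vanish (Theorem \ref{crit}), and we derive (A) and (B) (Theorem \ref{stab}). We begin with a standard reformulation, valid for any finitely filtered complex.

\begin{lemma}\label{strict}
Let $t\ge1$. The differentials $d_{l,r}$ vanish on $E^{p,q}_{l,r}$ for all $r\ge t$ if and only if
\begin{equation}\label{incl}
F^{p+t}\Om^{p+q+1}\cap d_lF^p\subset d_lF^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\in Z^{p,q}_r$. By (\ref{def}), $d_{l,r}[\alpha]=0$ means that $\alpha-\gamma\in Z^{p,q}_{r+1}$ for some $\gamma\in F^{p+1}$. If (\ref{incl}) holds and $r\ge t$, we can even make $\alpha-\gamma$ closed. Conversely, if the differentials vanish, we can correct any $\alpha\in Z^{p,q}_t$ by elements of $F^{p+1}$ so that it lies in $Z^{p,q}_{t+1}$, then in $Z^{p,q}_{t+2}$, and so on. Since $F^{n+1}=0$, it eventually becomes closed. This gives (\ref{incl}).
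\end{proof}

\begin{theorem}\label{crit}
Let $(M^{2n},\om,\theta)$ be a l.c.s. manifold and $l\in\Z$. Let $0\le p\le q\le n$ and $t\ge1$, with $t\ge2$ if $q=n$. Put
$$j:=q-p+1-2t,\qquad m:=\begin{cases}t&\text{if } q<n,\\ p+t&\text{if } q=n.\end{cases}$$
The differentials $d_{l,r}$ vanish on $E^{p,q}_{l,r}$ for all $r\ge t$ if and only if
\begin{equation}\label{cond}
L^mx=0\ \Longrightarrow\ L^{t-1}x=0\qquad\text{for all } x\in H^j_{l-p-t}.
\end{equation}
\end{theorem}

\begin{proof}
The elements of $F^{p+t}\Om^{p+q+1}$ are the forms $L^{p+t}\beta$ with $\beta\in\Om^j$. By (\ref{comm}) and (\ref{inj}) we may cancel powers of $L$ as follows:
\begin{align}
d_l(L^{p+t}\beta)=0&\iff d_{l-p-t}\beta=0,\label{c1}\\
L^{p+t}\beta=d_l(L^{p+1}\gamma)&\iff L^{t-1}\beta=d_{l-p-1}\gamma,\label{c2}\\
L^{p+t}\beta=d_l(L^{p}\gamma)&\iff L^{t}\beta=d_{l-p}\gamma,\quad\text{provided } q<n.\label{c3}
\end{align}
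Indeed, we cancel $L^{p+t}$, $L^{p+1}$ and $L^p$ from forms of degree $j+1$, $q-p-1$ and $q-p+1$ respectively. The sums of exponent and degree are $q+2-t$, $q$ and $q+1$, and none exceeds $n$.

By (\ref{c1}), only closed forms $\beta$ matter for (\ref{incl}). Let $\beta$ be closed and put $x=[\beta]\in H^j_{l-p-t}$. By (\ref{c2}),
$$L^{p+t}\beta\in d_lF^{p+1}\iff L^{t-1}x=0.$$
Furthermore,
$$L^{p+t}\beta\in d_lF^{p}\iff L^{m}x=0.$$
For $q<n$ this is (\ref{c3}). For $q=n$ it holds because $F^p$ contains all forms of degree $p+n$, by (\ref{sur}). Thus (\ref{incl}) is the same as (\ref{cond}), and Lemma \ref{strict} finishes the proof.
\end{proof}

\begin{theorem}\label{stab} (cf. \cite[Theorems 2, 3]{PV2006}, \cite[Theorems 5.2, 5.8]{LV})
Let $(M^{2n},\om,\theta)$ be a l.c.s. manifold with $\om^T=d_T\rho$ for some $T\ge1$. For every $l$ the spectral sequence stabilizes at $E_{l,T+1}$. If $T=1$, then
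$$E^{0,q}_{l,2}\cong H^q_l\quad(0\le q\le n),\qquad E^{p,n}_{l,2}\cong H^{n+p}_l\quad(0\le p\le n),$$
and all other terms $E^{p,q}_{l,2}$ are zero.
\end{theorem}

\begin{proof}
The operator $L^T$ is zero on cohomology. Hence (\ref{cond}) holds for $t=T+1$ and all $p,q$. This proves the first assertion.

Let $T=1$. If $p\le\max(0,i-n)$, then $F^pH^i_l=H^i_l$ by (\ref{sur}). If $p>\max(0,i-n)$ and $L^p\beta$ is a closed $i$-form, then $\beta$ is closed by (\ref{inj}), so $[L^p\beta]=L^p[\beta]=0$. Thus the filtration of $H^i_l$ has its only jump at $p=\max(0,i-n)$. The second assertion now follows from (\ref{limit}).
\end{proof}

\begin{remark}
1. Cancellation of powers of $L$ and the vanishing of $L^T$ on cohomology already occur in \cite[Lemma 5.9]{LV}, where they are applied to derived exact couples. Applying them directly to (\ref{incl}) makes the rest of that proof unnecessary, covers $T=1$, and gives a condition that is also necessary. The principle that torsion of order $r$ produces differentials on the $r$-th term is familiar from the Bockstein spectral sequence \cite[Chapter 10]{McCleary2001}.

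2. The number $T+1$ is optimal if $T\ge2$ is the least exponent for which $\om^T$ is exact and $n\ge2T-1$ (cf. \cite[Example 1]{PV2006}). In that case (\ref{cond}) fails for $l=t=T$, $p=0$, $q=2T-1$ and $x=1\in H^0_0$.
\end{remark}

\section{Compact symplectic and K\"ahler manifolds}

We now apply the criterion to manifolds with exact Lee form, and obtain the correct versions of \cite[Theorems 5.13, 6.2]{LV}. By Theorem \ref{inv}.1 we lose nothing by rescaling $\om$ so that $\theta=0$. We then drop the index $l$ and write $\partial_r$ for $d_{l,r}$.

\begin{theorem}\label{compact}
Let $(M^{2n},\om)$ be a compact connected symplectic manifold and let $t\ge2$. The spectral sequence stabilizes at $E_t$ if and only if
\begin{equation}\label{condc}
L^{n+1-j-t}x=0\ \Longrightarrow\ L^{t-1}x=0
\end{equation}
for all $x\in H^j(M^{2n},\R)$ with $1\le j\le n+1-2t$. In particular it always stabilizes at $E_t$ for $t=\max(2,\lfloor n/2\rfloor+1)$, and hence at $E_2$ if $2n\le6$.
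\end{theorem}

\begin{proof}
For $q=n$ and varying $p$, the conditions (\ref{cond}) are the implications (\ref{condc}) for $0\le j\le n+1-2t$. They imply the conditions for $q<n$, since there $j\le n-2t$ and so $m=t\le n+1-j-t$. The case $j=0$ is automatic, because $[\om^n]\ne0$. Finally, the range $1\le j\le n+1-2t$ is empty when $2t>n$.
\end{proof}

\begin{theorem}\label{kaehler}
On a compact K\"ahler manifold all differentials $\partial_r$, $r\ge1$, vanish, except for $\partial_1$ on the row $q=n$. The spectral sequence stabilizes at $E_2$, and not at $E_1$.
\end{theorem}

\begin{proof}
The hard Lefschetz theorem \cite[Chapter IV]{Weil1958} says that $L^{n-j}$ maps $H^j(M^{2n},\R)$ bijectively onto $H^{2n-j}(M^{2n},\R)$ for $j\le n$. Apply Theorem \ref{crit} with $t=1$ if $q<n$, and with $t=2$ if $q=n$. In both cases $j+m\le n$, so $L^m$ is injective on $H^j(M^{2n},\R)$ and (\ref{cond}) holds.

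On the other hand, (\ref{def}) and (\ref{sur}) give $E^{n,n}_1=\Om^{2n}$ and $Z^{n-1,n}_1=\Om^{2n-1}$. So the image of $\partial_1:E^{n-1,n}_1\to E^{n,n}_1$ is $d\Om^{2n-1}\neq0$.
\end{proof}

\begin{remark}
1. Stabilization at $E_1$, asserted in \cite[Theorem 6.2]{LV}, thus holds exactly on the rows $q\le n-1$, which carry the primitive cohomology.

2. In \cite{LV}, statement (C) serves to answer the question of Tseng and Yau on the relation between primitive and de Rham cohomology. The relation (\ref{split}) is not affected by the failure of (C).
\end{remark}

\section{Examples}

This section treats two families. The first disproves (C) and shows that the bound in Theorem \ref{compact} is attained (Proposition \ref{counter}). The second consists of the solvmanifolds considered in \cite{LV} (Theorem \ref{torus}).

\medskip

Fix $k\ge1$. Consider the 2-step nilpotent Lie algebra of dimension $4k+2$ whose dual has a basis $\xi,\zeta,u_i,u_i',v_i,v_i'$, $1\le i\le k$, with
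\begin{gather*}
d\xi=du_i=du'_i=0,\\
dv_i=\xi\wedge u_i,\qquad dv'_i=\xi\wedge u'_i,\qquad d\zeta=\sum_i u_i\wedge u'_i.
\end{gather*}
By Malcev's theorem \cite{Malcev}, a simply connected nilpotent Lie group with rational structure constants has a cocompact lattice. So these forms are a coframe on a compact connected nilmanifold $N_k$. (For $k=1$ this is the nilmanifold $(0,0,0,12,13,23)$, which appears for instance in \cite{IRTU}.) Put
$$\varphi:=\sum_i v_i\wedge v'_i,\qquad\psi:=\sum_i(u_i\wedge v'_i+v_i\wedge u'_i),\qquad\om_0:=\psi+2\,\xi\wedge\zeta.$$
Then $d\psi=2\,\xi\wedge d\zeta$ and $d\varphi=\xi\wedge\psi$. Hence $\om_0$ is a symplectic form, and
\begin{equation}\label{kill}
\om_0\wedge\xi=d\varphi.
\end{equation}
The closed form $\xi$ is not exact, since it has no zeros and $N_k$ is compact.

\begin{proposition}\label{counter}
Let $k,b\ge1$ and $n=2k+1+b$. Equip $M^{2n}=N_k\times\C P^b$ with $\om=\om_0+\sigma$, where $\sigma$ is the Fubini-Study form. Then the spectral sequence does not stabilize at $E_t$ for $t=\min(2k,b+1)$. Consequently (C) fails for every $n\ge4$, and the bound $\lfloor n/2\rfloor+1$ is optimal whenever $4$ divides $n$.
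\end{proposition}

\begin{proof}
By (\ref{kill}) we have $L^s[\xi]=[\sigma^s\wedge\xi]$. By the K\"unneth formula this class is zero exactly when $s\ge b+1$. Since $t-1\le b$ and $n-t\ge b+1$, the class $[\xi]$ violates (\ref{condc}) for $j=1$. This value of $j$ is allowed, because $2t\le n$. For the last two assertions take $(k,b)=(1,n-3)$ and $b=2k-1$ respectively.
\end{proof}

\begin{remark}
1. The smallest example, $M^8=N_1\times\C P^1$, can be checked without the criterion. The 4-form $\alpha=(\om_0+2\sigma)\wedge\varphi$ satisfies $d\alpha=\om^2\wedge\xi$, so it defines a class in $E_2^{0,4}$. Suppose that $\partial_2[\alpha]=0$. As $F^3\Om^5=0$, this means $\om^2\wedge\xi=d(\om\wedge\gamma)$ for some 2-form $\gamma$. In dimension 8 the map $L$ is injective on 3-forms, so $\om\wedge\xi=d\gamma$. This contradicts $[\om\wedge\xi]=[\sigma\wedge\xi]\neq0$. The same computation on $N_2\times\C P^1$ gives a non-zero $\partial_2$ away from the row $q=n$.

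2. These examples also contradict \cite[Theorem 4]{PV2006}. In the proof of \cite[Lemma 5.15]{LV}, the injectivity of $L^p:E^{0,1}_r\to E^{p,p+1}_r$ is inferred from the injectivity of $L^p$ on 1-forms. This step fails on $M^8$: the class of $\xi$ in $E_3^{0,1}$ is not zero, while the class of $\om^2\wedge\xi$ in $E^{2,3}_3$ is zero.
\end{remark}

Now let $S$ be one of the solvmanifolds of \cite{ACFM1989}, denoted by $M_{k,n}$ in \cite[\S 7]{LV}. It is a compact connected 4-manifold with $b_1(S)=1$ \cite{ACFM1989}. By construction it has a coframe $\alpha,\beta,\gamma,\eta$ with
$$d\alpha=\kappa\,\gamma\wedge\alpha,\qquad d\beta=-\kappa\,\gamma\wedge\beta,\qquad d\gamma=0,\qquad d\eta=c\,\alpha\wedge\beta,$$
where $\kappa$ and $c$ are non-zero constants.

\begin{theorem}\label{torus} (cf. \cite[Theorem 7.6]{LV})
There are a connected contact 3-manifold $Y$ and a diffeomorphism $f$ of $Y$, preserving the contact form, whose mapping torus is the l.c.s. manifold $(S,d\eta+\kappa\gamma\wedge\eta,\kappa\gamma)$. The map $f$ is not homotopic, and hence not isotopic, to the identity.
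\end{theorem}

\begin{proof}
The closed form $\gamma$ has no zeros, so it is not exact. Since $b_1(S)=1$, its periods form a group $\tau\Z$ with $\tau>0$. Integration of $\gamma$ gives a fibration $S\to\R/\tau\Z$. It is surjective on $\pi_1$, so its fibre $Y$ is connected. As $\eta\wedge d\eta=c\,\eta\wedge\alpha\wedge\beta$, the form $\eta|_Y$ is a contact form.

The vector field $Z$ dual to $\gamma$ in the coframe satisfies $\Ll_Z\eta=0$ and $\Ll_Z\alpha=\kappa\alpha$. Its flow identifies $S$ with the mapping torus of the time-$\tau$ map $f:Y\to Y$, in such a way that $\gamma$ becomes $dt$ and $\eta$ becomes the pull-back of $\eta|_Y$. We have $f^*(\eta|_Y)=\eta|_Y$ and $f^*(\alpha|_Y)=e^{\kappa\tau}\alpha|_Y$. The form $\alpha|_Y$ is closed and has no zeros, so its class in $H^1(Y,\R)$ is not zero. Since $e^{\kappa\tau}\ne1$, the map $f$ acts non-trivially on $H^1(Y,\R)$.
\end{proof}

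\begin{remark}
The fibration is obtained as in \cite{LV}, by the argument of Tischler \cite{Tischler1970}. See also \cite{ABP} for descriptions of l.c.s. solvmanifolds as contact mapping tori. The eigenvalue $e^{\kappa\tau}$ takes the place of the computation of the Lichnerowicz-Novikov cohomology of $S$ in \cite{LV}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACFM1989} {\sc L. C. de Andr\'es, L. A. Cordero, M. Fern\'andez and J. Menc\'ia}, Examples of four-dimensional compact locally conformal K\"ahler solvmanifolds, Geom. Dedicata 29 (1989), 227-232.
\bibitem{ABP} {\sc D. Angella, G. Bazzoni and M. Parton}, Structure of locally conformally symplectic Lie algebras and solvmanifolds, arXiv:1704.01197.
\bibitem{Pietro2006} {\sc C. Di Pietro}, Sequenza spettrale associata ad una variet\`a simplettica, Ph.D. Thesis, Salerno, 2006.
\bibitem{PV2006} {\sc C. Di Pietro and A. M. Vinogradov}, A spectral sequence associated with a symplectic manifold, Dokl. Akad. Nauk 413 (2007), 591-593, arXiv:math/0611138.
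\bibitem{Eastwood} {\sc M. Eastwood}, Extensions of the coeffective complex, arXiv:1203.6714.
\bibitem{IRTU} {\sc R. Ib\'a\~nez, Yu. Rudyak, A. Tralle and L. Ugarte}, On symplectically harmonic forms on six-dimensional nilmanifolds, arXiv:math/0002053.
\bibitem{LV} {\sc H. V. L\^e and J. Van\v zura}, Cohomology theories on locally conformal symplectic manifolds, Asian J. Math. 19 (2015), 45-82, arXiv:1111.3841.
\bibitem{Malcev} {\sc A. I. Malcev}, On a class of homogeneous spaces, Amer. Math. Soc. Transl. 39 (1951).
\bibitem{McCleary2001} {\sc J. McCleary}, A user's guide to spectral sequences, 2nd edition, Cambridge University Press, 2001.
\bibitem{TT} {\sc H. L. Tanaka and L.-S. Tseng}, Odd sphere bundles, symplectic manifolds, and their intersection theory, arXiv:1702.03423.
\bibitem{Tischler1970} {\sc D. Tischler}, On fibering certain foliated manifolds over $S^1$, Topology 9 (1970), 153-154.
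\bibitem{TTY} {\sc C.-J. Tsai, L.-S. Tseng and S.-T. Yau}, Cohomology and Hodge theory on symplectic manifolds: III, J. Differential Geom. 103 (2016), 83-143.
\bibitem{TY} {\sc L.-S. Tseng and S.-T. Yau}, Cohomology and Hodge theory on symplectic manifolds: II, arXiv:1011.1250.
\bibitem{Weil1958} {\sc A. Weil}, Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes, Hermann, Paris, 1958.
\end{thebibliography}
\end{document}
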